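\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{\textsc{Quartic growth of the number of critical periods for polynomial Hamiltonian global centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\narrower\small\noindent{\bf Abstract\ \ }
We construct planar polynomial Hamiltonian systems of degree at most $n$ whose period function has at least $cn^4$ critical periods, where $c>0$ is an absolute constant. The best previous lower bound for Hamiltonian systems was $n^2-2$. Our systems are reversible, their only equilibrium is a nondegenerate global center, and at least $cn^4$ of their orbits have the same period. We also obtain $cn^2$ critical periods from Hamiltonians of bounded degree in $y$, although these have only $O(n)$ coefficients and $O(n)$ isolated complex equilibria. The oscillations come from a residue formula for the sum of the periods of many wells. These wells are then joined into a single family of closed orbits.\par}

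\section{Introduction}

This paper studies the oscillations of the period function of the planar Hamiltonian systems
\begin{equation}\label{Ham}
\dot x=H_y(x,y),\qquad \dot y=-H_x(x,y),\qquad H\in\R[x,y].
\end{equation}
The degree of the system is $\deg H-1$. The closed orbits around a center are parameterized by the energy $h$, and $T(h)$ denotes the period of the orbit of energy $h$. The strict local maxima and minima of $T$ are its critical periods. A center is global if all other orbits are closed and surround it. If $H$ is even in $y$, the system is reversible.

Besides isochronicity and monotonicity, the main problem about the period function is how many critical periods a system of given degree can have. It goes back to Chow and Sanders \cite{CS} and to Chicone and Jacobs \cite{CJ}. Lower bounds have been sought chiefly in two classes.\\[1ex]
\noindent$\bullet$ {\bf Potential systems.} Here $H=y^2/2+G(x)$, and the known lower bounds are linear in the degree $n$:\\[1ex]
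\indent$\bullet$ $2[(n-2)/2]$, due to Cima, Gasull and da Silva \cite{CGS};\\[1ex]
\indent$\bullet$ $n-2$, due to Cen \cite{Cen}, which is sharp for $n=3$ by \cite{Gav}.\\[1ex]
\noindent$\bullet$ {\bf Hamiltonian and general polynomial systems.} Here the published lower bounds are quadratic:\\[1ex]
\indent$\bullet$ $n^2/4+O(n)$ for reversible systems, due to Gasull, Liu and Yang \cite{GLY};\\[1ex]
\indent$\bullet$ $n^2/2+O(n)$ for Hamiltonian systems, due to Cen \cite{Cen};\\[1ex]
\indent$\bullet$ $n^2-2$ ($n$ odd) and $n^2-2n-1$ ($n$ even) for Hamiltonian systems, due to De Maesschalck and Torregrosa \cite{DT1}; see also their slow-fast construction \cite{DT2}.

In \cite{Cen,DT1} one perturbs a system with many degenerate equilibria, each of which accounts for about two critical periods. B\'ezout's theorem confines this method to $O(n^2)$. Cen asked whether reversible systems give a better bound, and whether $n^2\ln n$ can be reached by using several nests \cite[Questions 1 and 2]{Cen}. The second question is also raised in \cite{GLY} and \cite[Section 3]{Gas}.

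We prove the following two theorems. Square brackets denote the integer part.

\begin{theorem}\label{T1}
Let $n\ge453$ and $M=[(n-165)/144]$. There is a reversible system \eqref{Ham} of degree at most $n$, with $\deg_yH\le22$ and a nondegenerate global center, which has at least $M(M-1)/2$ orbits of period $2\pi$ and at least $M(M-1)/2-1$ critical periods.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge345$ and $r=[(n-25)/160]$. There is a reversible system \eqref{Ham} of degree at most $n$, with a nondegenerate global center, which has at least $(r^2-2)(r^2-3)/2$ orbits of period $2\pi$ and at least
\[
\frac{(r^2-2)(r^2-3)}2-1=\frac{n^4}{2\cdot160^4}+O(n^3)
\]
critical periods.
\end{theorem}

Theorem \ref{T2} doubles the exponent in the class studied in \cite{Cen,DT1}. It answers both of Cen's questions affirmatively, with a single nest around a single equilibrium. In both theorems the number of critical periods is of the order of the \emph{square} of the number of coefficients of $H$, and of the square of the B\'ezout bound for the complex equilibria. We have not optimized the constants. Theorem \ref{T2} exceeds $n^2-2$ for all $n\ge40000$, but it gives nothing new in low degree.

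For limit cycles, the bound $n^2\ln n$ of Christopher and Lloyd \cite{CL} was recently improved in \cite{QS,LQS}, and then to $cn^4$ by Lundberg \cite{Lun}, whose work is the closest to ours in method. He evaluates a Melnikov integral by residues, obtains a number of zeros that is a product of two degrees, and then lowers the degree by writing $y$ for $x^m$ near the curve $y=x^m$. We use this last substitution in Section \ref{S3}; see also \cite{FOX}. His integral contains a speed factor and a perturbation of variable sign, both chosen independently of the orbits. The period of \eqref{Ham} offers no such freedom. Its integrand is positive and is determined by the polynomial that defines the orbits, so a different source of cancellation is needed.

Our idea is to give up, at first, the connectedness of the level curves. We take a rational system with $2M+1$ wells, which open at $M+1$ different energies, and consider the \emph{sum} of the periods of all the orbits of energy $h$. By the residue theorem this sum is constant once all the wells are open. Before that, it differs from the constant by a contour integral. If the wells live on very different scales, then just before the $j$-th pair of wells opens this integral is close to a multiple of the Legendre polynomial of degree $2j-1$. Thus a system of degree $O(M)$ produces about $M^2/2$ oscillations.

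The sum of the periods is the derivative of an area, and areas are hardly affected by thin channels. We use such channels to join all the wells and to remove all the equilibria. The result is a function on a cylinder whose levels are single closed curves. We clear its denominators and place the cylinder along a circle in the plane, which gives Theorem \ref{T1}. Lowering the degree from $O(M)$ to $O(\sqrt M)$ before the last step gives Theorem \ref{T2}.

We prove no upper bound, and our method does not apply to potential systems. Two questions therefore remain.

\noindent{\bf Question 1.} Is the number of critical periods of a center of a Hamiltonian system of degree $n$ bounded by $Cn^4$?

\noindent{\bf Question 2.} Is it bounded by $Cn$ for potential systems? By Theorem \ref{T1}, a proof has to use more than the boundedness of $\deg_yH$.

In Section \ref{S2} we study the system with many wells, turn it into a polynomial global center, and prove Theorem \ref{T1}. In Section \ref{S3} we lower the degree, prove Theorem \ref{T2}, and give two examples.

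\section{Proof of Theorem \ref{T1}}\label{S2}

We work with areas instead of periods. For a function $F$ on a surface with an area form, and a compact interval $J$, let $\nu_F(J)$ be the area of $F^{-1}(J)$. We call $F$ \emph{$K$-alternating} if there are a constant $T_*>0$ and disjoint compact intervals $J_0<J_1<\dots<J_K$ such that the numbers
\begin{equation}\label{alt}
\nu_F(J_i)-T_*|J_i|,\qquad i=0,1,\dots,K,
\end{equation}
are finite and nonzero and have alternating signs.

This property is unchanged when the area form is multiplied by a positive constant. Since it consists of finitely many strict inequalities, it passes from $F$ to $F_\ve$ for small $\ve$ whenever $\nu_{F_\ve}(J_i)\to\nu_F(J_i)$ for all $i$. We shall always obtain this convergence from the dominated convergence theorem, as follows: the sets $F_\ve^{-1}(J_i)$ stay in a fixed compact set, $F_\ve\to F$ almost everywhere on it, and the levels of $F$ have area zero. The area forms are either fixed or converge uniformly on that set.

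Fix $M\ge2$ and put
\[
K=\frac{M(M-1)}2,\qquad N=2M+2.
\]
For parameters $q>1$ and $\Lambda>1$ let
\[
\rho_i=\Lambda^{2i+1},\qquad R_j=\Lambda^{2j}/q,\qquad c_j=2q^{4j-2},
\]
and define
\begin{equation}\label{VB}
V(\xi)=\Lambda^2\sum_{i=0}^{M-1}q^{4i}\frac{\rho_i^2\xi^2}{(\xi^2-\rho_i^2)^2}+\Lambda^2q^{4M}\frac{\xi^2}{\rho_M^2},
\qquad
B(\xi)=\prod_{i=0}^{M-1}\Big(1-\frac{\xi^2}{\rho_i^2}\Big).
\end{equation}
Consider the system
\begin{equation}\label{model}
\dot\xi=2pB(\xi)^2,\qquad \dot p=-V'(\xi)B(\xi)^2 .
\end{equation}
It has the Hamiltonian $p^2+V(\xi)$ with respect to the area form $B^{-2}\dd\xi\dd p$. The double poles $\pm\rho_0,\dots,\pm\rho_{M-1}$ of $V$ divide the real line into $2M+1$ wells. The sum of the periods of the orbits at a regular energy $h$ is
\begin{equation}\label{tau}
\tau(h)=\int_{\{V<h\}}\frac{\dd\xi}{B(\xi)^2\sqrt{h-V(\xi)}},
\end{equation}
and Tonelli's theorem gives $\nu_{p^2+V}(J)=\int_J\tau(h)\dd h$.

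We recall two facts about the Legendre polynomials $P_k$; see \cite{Sz}. For $-1\le u\le1$ and $|z|<1$,
\begin{equation}\label{Leg}
(1-2uz+z^2)^{-1/2}=\sum_{k\ge0}P_k(u)z^k .
\end{equation}
Moreover $P_k$ has the parity of $k$ and has $k$ simple zeros in $(-1,1)$. In particular, $P_{2j-1}$ changes sign $j-1$ times in $(0,1)$.

The first proposition is the source of all the oscillations.

\begin{proposition}\label{P:Leg}
Fix $q>1$ and put $\sigma_j=R_j\prod_{i<j}(\rho_i/R_j)^4$. There is a number $T_*=T_*(\Lambda)>0$ such that, for $j=1,\dots,M$,
\begin{equation}\label{asym}
\tau(h)=T_*-\pi\sqrt{2/c_j}\;\sigma_j\Big(P_{2j-1}(h/c_j)+o(1)\Big)\qquad\text{as }\Lambda\to\infty,
\end{equation}
uniformly for $h$ in compact subsets of $(c_{j-1},c_j)$.
\end{proposition}

\begin{proof}
From \eqref{VB} we have, for $1\le i\le M$ and uniformly on compact subsets of $\mathbb C\setminus\{0\}$,
\begin{equation}\label{lim}
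V(R_it)\to\frac{c_i}2\,(t^2+t^{-2}),\qquad
\frac{R_i}{B(R_it)^2}=\sigma_i\,t^{-4i}\,(1+o(1)).
\end{equation}
Fix $j$, let $h$ vary in a compact subset of $(c_{j-1},c_j)$, and put $u=h/c_j\in(0,1)$. Below, $\Lambda$ is taken sufficiently large.

We first locate the solutions of $V=h$. Let $\xi$ be real with $\rho_{i-1}<|\xi|<\rho_i$, or with $|\xi|>\rho_{M-1}$ if $i=M$. Keeping two terms of $V$, we get
\[
V(\xi)\ge\Lambda^2q^{4i-4}\frac{\rho_{i-1}^2}{\xi^2}+\Lambda^2q^{4i}\frac{\xi^2}{\rho_i^2}\ge2q^{4i-2}=c_i .
\]
Hence the real set $\{V<h\}$ is contained in $(-\rho_{j-1},\rho_{j-1})$. The poles divide this interval into $2j-1$ wells. Each of them contains a point where $V<h$, because $V(0)=0$ and $V(\pm R_i)\to c_i<h$ for $1\le i<j$. So each contains at least two solutions of $V=h$.

Let $\Gamma$ be the circle $|\xi|=R_j/2$, oriented counterclockwise. By \eqref{lim},
\begin{equation}\label{onG}
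V(R_jt)-h\to\frac{c_j}{2t^2}\,(1-2ut^2+t^4),\qquad |t|=\tfrac12 .
\end{equation}
The zeros of the last factor lie on $|t|=1$, so $V-h$ has winding number $-2$ along $\Gamma$. It has $4j$ poles inside $\Gamma$, counted with multiplicity, and therefore $4j-2$ zeros. These must be the real zeros just found. Thus all the zeros inside $\Gamma$ are real and simple, and the real set $\{V\le h\}$ consists of $2j-1$ segments, one in each of these wells. We call them the cuts.

It follows that $S=\sqrt{V-h}$ has a single-valued meromorphic branch in the closed disc bounded by $\Gamma$, with the cuts removed. On the real axis $S$ changes sign across each cut and across each of its simple poles. Since cuts and poles alternate, we can choose the branch so that $S>0$ immediately to the right of \emph{every} cut. Then $S=\pm\mathrm i\sqrt{h-V}$ on the upper and lower sides of every cut. Hence the integrals of $\mathrm d\xi/(B^2S)$ counterclockwise around the cuts add up to $2\mathrm i\,\tau(h)$.

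With this choice $S$ is positive to the left of each pole and negative to its right. So near $\pm\rho_i$, for $i<j$,
\[
S(\xi)=-\frac{\alpha_i}{\xi\mp\rho_i}+O(1),\qquad \alpha_i=\tfrac12\Lambda q^{2i}\rho_i .
\]
Thus $1/(B^2S)$ has a simple pole at $\pm\rho_i$ with residue $-\gamma_i$, where
\[
\gamma_i=\frac1{\alpha_iB'(\rho_i)^2}>0
\]
does not depend on $h$. The residue theorem gives
\begin{equation}\label{res}
\tau(h)=2\pi\sum_{i<j}\gamma_i+\frac1{2\mathrm i}\oint_\Gamma\frac{\dd\xi}{B^2S}.
\end{equation}

We have $S(R_j/2)<0$. So by \eqref{onG}, $S(R_jt)$ tends uniformly on $|t|=1/2$ to
\[
-\sqrt{c_j/2}\;t^{-1}(1-2ut^2+t^4)^{1/2},
\]
where the root equals $1$ at $t=0$. By \eqref{lim}, the last term of \eqref{res} is
\[
-\pi\sqrt{2/c_j}\;\sigma_j\left(\frac1{2\pi\mathrm i}\oint_{|t|=1/2}\frac{t^{1-4j}\dd t}{(1-2ut^2+t^4)^{1/2}}+o(1)\right).
\]
By \eqref{Leg} with $z=t^2$, the normalized integral in the brackets equals $P_{2j-1}(u)$.

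Finally, define $\alpha_i$ and $\gamma_i$ by the same formulas for all $i<M$, and put $T_*=2\pi\sum_{i<M}\gamma_i$. We have $|B'(\rho_i)|\sim(2/\rho_i)\prod_{l<i}(\rho_i/\rho_l)^2$. Hence, for $j\le i<M$,
\[
\gamma_i\le\frac{\rho_i}\Lambda\prod_{l<j}\Big(\frac{\rho_l}{\rho_i}\Big)^4
=\frac{\sigma_j}\Lambda\Big(\frac{R_j}{\rho_i}\Big)^{4j-1}=o(\sigma_j).
\]
So the first term of \eqref{res} is $T_*+o(\sigma_j)$, which proves \eqref{asym}.
\end{proof}

\begin{corollary}\label{C:model}
For suitable $q$ and $\Lambda$, the function $p^2+V(\xi)$ is $K$-alternating with respect to $B^{-2}\dd\xi\dd p$.
\end{corollary}

\begin{proof}
For each $j=1,\dots,M$ choose $j$ disjoint compact intervals in $(0,1)$ on which $P_{2j-1}$ is nonzero, with alternating signs. Take $q$ so large that all these intervals lie in $(q^{-4},1)$. After multiplication by $c_j$, the $j$-th group lies in $(c_{j-1},c_j)$. For large $\Lambda$, by \eqref{asym}, $\tau-T_*$ has a constant sign on each of the new intervals, and the signs alternate within each group. The whole sequence of signs has at least $\sum_{j=1}^M(j-1)=K$ changes, so we can select $K+1$ intervals with alternating signs.
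\end{proof}

From now on $q$ and $\Lambda$ are fixed. We move system \eqref{model} to the cylinder $(\R/2\pi\mathbb Z)\times\R$ and remove its real poles. On the cylinder we always write $x=\cos\theta$, and primes denote derivatives in $\theta$.

\begin{proposition}\label{P:reg}
There are polynomials $U_1,\mu_1,Q\in\R[x]$ of degree at most $N$, with $\mu_1$ and $Q$ positive on $[-1,1]$, such that the functions $U=U_1/Q$ and $\mu=\mu_1/Q$ of $\theta$ satisfy the following:\\[1ex]
(i) $U''\ne0$ at every zero of $U'$;\\
(ii) $p^2+U(\theta)$ is $K$-alternating with respect to $\mu(\theta)\dd\theta\dd p$.
\end{proposition}

\begin{proof}
Put $\xi=\tan(\theta/2)$, so that $\xi^2=(1-x)/(1+x)$ and $\mathrm d\xi=\mathrm d\theta/(1+x)$. The functions
\[
V_1=(1+x)^{2M+1}B^2V,\qquad V_2=(1+x)^{2M+1}B^2
\]
are polynomials in $x$ of degree at most $2M+1$. They are nonnegative and have no common zero on $[-1,1]$. Moreover $V=V_1/V_2$ and $B^{-2}\dd\xi=(1+x)^{2M}V_2^{-1}\dd\theta$. For small $\delta,\delta_1>0$ set
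\[
Q=V_2+\delta,\qquad U_1=V_1+\delta_1xQ,\qquad \mu_1=(1+x)^{2M}+\delta .
\]
As $\delta,\delta_1\to0$, the set where $U$ is below a given bound stays in a fixed compact subset of $\{V_2>0\}$. There $U\to V$ and $\mu\to(1+x)^{2M}/V_2$ uniformly. So (ii) follows from Corollary \ref{C:model}.

Let $f$ be the derivative of $V_1/Q$ with respect to $x$. Then $U'=-(f(x)+\delta_1)\sin\theta$. Thus (i) holds unless $-\delta_1$ is a critical value of $f$ or equals $f(\pm1)$. For each $\delta$ this excludes only finitely many $\delta_1$.
\end{proof}

Next we join the wells. Call a smooth function $\Phi(\theta,w)$ on the cylinder \emph{admissible} if\\[1ex]
\indent(A1) it is a polynomial in $w$ of odd degree at least $3$, with leading coefficient positive for all $\theta$;\\
\indent(A2) it has no critical points;\\
\indent(A3) it is $K$-alternating with respect to $\mathrm d\theta\dd w$.\\[1ex]
A polynomial $\Phi(x,w)$ is called admissible if $\Phi(\cos\theta,w)$ is. Admissibility is preserved by the changes of variable $w\mapsto\ve w+g(\theta)$ with $\ve>0$ and $g$ smooth.

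Consider the following perturbation of $p^2+U$:
\begin{equation}\label{pert}
\Phi_0(\theta,p)=p^2+\eta p^3+U+\beta\Big(\frac p\eta-LU''\Big),\qquad
\beta(\theta)=\frac{\kappa^2}{U'^2+\kappa^2},
\end{equation}
where $\eta,L,\kappa>0$. The cubic term creates a region of low energy near $p=-1/\eta$. The function $\beta$ is concentrated near the critical points of $U$. There the last term connects the bottom of each well to that region and raises a wall on each barrier.

\begin{proposition}\label{P:join}
For suitable $\eta,L,\kappa$, the function $\Phi_1(\theta,w)=\Phi_0(\theta,w/\mu(\theta))$ is admissible. It has the form
\begin{equation}\label{Phi1}
\Phi_1=\frac1{D(x)}\sum_{k=0}^3n_k(x)w^k,
\end{equation}
where $D$ and the $n_k$ are polynomials of degree at most $8N$, and $D>0$ on $[-1,1]$.
\end{proposition}

\begin{proof}
Property (A1) is clear. Since $w=\mu p$ is a diffeomorphism and $\mathrm d\theta\dd w=\mu\dd\theta\dd p$, it suffices to check (A2) and (A3) for $\Phi_0$ and the form $\mu\dd\theta\dd p$.

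We first choose $\eta$. Let $G(p)=p^2+\eta p^3$. If $G+U$ lies in a given compact interval, then $|G|\le A$ for some $A$ independent of $\eta$. For $p\ge-2/(3\eta)$ we have $G\ge p^2/3$, so $p^2\le3A$, and on this range $G\to p^2$ uniformly as $\eta\to0$. For $p<-2/(3\eta)$ we have $|1+\eta p|=|G|/p^2\le9A\eta^2/4$, which confines $p$ to an interval of length $9A\eta/2$. Hence $\nu_{G+U}(J)\to\nu_{p^2+U}(J)$ for every compact interval $J$. We fix $\eta$ so that $G+U$ is $K$-alternating.

By Proposition \ref{P:reg}(i), the zeros of $U'$ have an open neighborhood $W$ on which
\[
|U''|\ge c>0,\qquad |U'U'''|\le\tfrac12U''^2
\]
for some constant $c$. We fix $L=2/(c\eta^2)$.

Suppose that $\partial_p\Phi_0=2p+3\eta p^2+\beta/\eta$ vanishes at a point. Since $\beta>0$ and $2p+3\eta p^2\ge-1/(3\eta)$, we get
\[
-\frac2{3\eta}<p<0,\qquad \beta\le\frac13 .
\]
Using $U'\beta'=-2\beta(1-\beta)U''$, we find
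\begin{equation}\label{key}
U'\,\partial_\theta\Phi_0=U'^2+\beta\Big\{2(1-\beta)\,U''\Big(LU''-\frac p\eta\Big)-LU'U'''\Big\}.
\end{equation}
On $W$ we have $|p/\eta|\le\eta^{-2}\le L|U''|/2$. So the expression in braces is at least $\frac23LU''^2-\frac12LU''^2>0$. Outside $W$, the function $U'^2$ has a positive lower bound, the expression in braces is bounded independently of $\kappa$, and $\beta\to0$ uniformly as $\kappa\to0$. Hence for small $\kappa$ the right side of \eqref{key} is positive wherever $\partial_p\Phi_0=0$. This proves (A2).

As $\kappa\to0$, we have $\Phi_0\to G+U$ outside the finitely many lines $U'=0$. Since $0<\beta\le1$, the preimage of a compact interval stays in a fixed compact set. This proves (A3) for small $\kappa$.

It remains to count degrees. An even trigonometric polynomial of degree $k$ is a polynomial of degree $k$ in $x$. So $U'^2=U_2/Q^4$ and $U''=U_3/Q^3$, where $U_2,U_3\in\R[x]$ have degrees at most $4N$ and $3N$. With $E=U_2+\kappa^2Q^4$, which is positive on $[-1,1]$, we have
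\[
\Phi_1=\frac{\eta Q^3}{\mu_1^3}w^3+\frac{Q^2}{\mu_1^2}w^2+\frac{\kappa^2Q^5}{\eta E\mu_1}w+\frac{U_1}Q-\frac{L\kappa^2QU_3}E .
\]
This gives \eqref{Phi1} with $D=\mu_1^3QE$.
\end{proof}

The remaining changes rely on the following stability property.

\begin{proposition}\label{P:stab}
Let $\Phi$ be admissible, and let $\Phi_\ve$ satisfy (A1). Suppose that $\Phi_\ve\to\Phi$ in $C^1$ on compact sets as $\ve\to0^+$, and that $\partial_w\Phi_\ve\ge1$ for $|w|\ge w_0$, where $w_0$ does not depend on $\ve$. Then $\Phi_\ve$ is admissible for small $\ve$. In particular, this applies to $\Phi+\ve g(\theta)w^d$ if $g$ is smooth and positive and $d>\deg_w\Phi$ is odd.
\end{proposition}

\begin{proof}
There are no critical points in $|w|\ge w_0$ by hypothesis, and none in $|w|\le w_0$ for small $\ve$ by $C^1$ convergence. The bound on $\partial_w\Phi_\ve$ also keeps the preimage of each compact interval in a fixed compact set. The levels of $\Phi$ have area zero by (A2), so the areas converge. For the last assertion, note that the added term has a nonnegative derivative in $w$, and that $\partial_w\Phi\ge1$ for large $|w|$ by (A1).
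\end{proof}

\begin{proposition}\label{P:poly}
There is an admissible polynomial $\Phi_2(x,v)$ with $\deg_x\Phi_2\le72N$ and $\deg_v\Phi_2=9$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:stab} we can fix $\eta_1>0$ so that $\Phi_1+\eta_1(Dw)^9$ is admissible. Consider
\[
\sum_{k=0}^3\frac{n_k}D\,w^k(1+\ve Dw)^{k+1}+\eta_1(Dw)^9 .
\]
This differs from the preceding function by a polynomial in $w$ of degree at most $7$, whose coefficients tend to $0$ in $C^1$ as $\ve\to0$. By Proposition \ref{P:stab} it is admissible for some $\ve>0$. In the variable $v=1/D+\ve w$ we have $1+\ve Dw=Dv$, so it becomes
\[
\Phi_2(x,v)=\sum_{k=0}^3n_k(x)\,v^{k+1}\Big(\frac{D(x)v-1}\ve\Big)^k+\eta_1\Big(\frac{D(x)v-1}\ve\Big)^9 .
\]
This is a polynomial with the stated degrees.
\end{proof}

Finally, we pass from the cylinder to the plane. We shall use the inequality
\begin{equation}\label{elem}
k\,t^{k-1}(1-t)\le1\qquad(t\ge0,\ k=1,2,\dots).
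\end{equation}
It is trivial for $t\ge1$. For $t<1$ it follows from $kt^{k-1}\le1+t+\dots+t^{k-1}$.

\begin{theorem}\label{Th:plane}
Let $\Phi(x,s)$ be an admissible polynomial with $\deg_s\Phi=d-2$ and $\deg_x\Phi\le\ell$, where $\ell\ge4$ is even. Then there is a polynomial $H(x,y)$, even in $y$, with
\[
\deg H\le\ell+2d,\qquad \deg_yH\le2d,
\]
such that \eqref{Ham} has a nondegenerate global center, at least $K$ orbits of period $2\pi$, and at least $K-1$ critical periods.
\end{theorem}

\begin{proof}
The number $d$ is odd. By Proposition \ref{P:stab}, fix $\eta_2>0$ so that
\[
\Psi(x,s)=\Phi(x,s)+\eta_2(1+x^\ell)s^d
\]
is admissible, and let $T_*$ and $J_0<\dots<J_K$ be as in \eqref{alt} for $\Psi$. For small $\ve>0$ put
\begin{equation}\label{H}
H(x,y)=\Psi(x,s),\qquad s=\frac{x^2+y^2-1}\ve .
\end{equation}
This polynomial is even in $y$ and has the required degrees.

There is a constant $C$ such that, for all real $x$ and $|s|\ge1$,
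\begin{equation}\label{est}
|\Phi|+|\Phi_x|\le C(1+x^\ell)|s|^{d-2},\qquad |\Phi_s|\le C(1+x^\ell)|s|^{d-3}.
\end{equation}
So we can choose $s_0\ge1$, independent of $\ve$, such that $2C\le\eta_2s_0^2$ and, for all real $x$ and $|s|\ge s_0$,
\[
\Psi_s>0,\qquad \Psi/s^d\ge\eta_2/2,\qquad \Psi\notin J_0\cup\dots\cup J_K .
\]
In particular, $H\to+\infty$ at infinity.

On the annulus $|s|\le s_0$ we use $s$ and the polar angle $\theta$ as coordinates. Then
\[
\mathrm dx\dd y=\frac\ve2\dd\theta\dd s,\qquad H=\Psi\big(\sqrt{1+\ve s}\,\cos\theta,\,s\big),
\]
and $H\to\Psi(\cos\theta,s)$ in $C^1$ as $\ve\to0$. Hence, for small $\ve$, the function $H$ has no critical point in the annulus, and the numbers $\nu_H(J_i)-\frac\ve2T_*|J_i|$ are nonzero with alternating signs.

Now consider a critical point of $H$ with $|s|\ge s_0$. Since $\ve H_y=2y\Psi_s$, it has $y=0$. Then $\ve s=x^2-1$, and
\[
0=\ve H_x=\eta_2\,x\,s^{d-1}\Big(2d(1+x^\ell)-\ell x^{\ell-2}(1-x^2)\Big)+\ve\Phi_x+2x\Phi_s .
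\]
By \eqref{elem} with $t=x^2$ and $k=\ell/2$, the expression in large brackets is at least $2(1+x^\ell)$. With \eqref{est} this gives
\[
2\eta_2|x|s^{d-1}\le C\ve|s|^{d-2}+2C|x||s|^{d-3}\le C\ve s^{d-1}+\eta_2|x|s^{d-1},
\]
so $|x|\le C\ve/\eta_2$. Thus all critical points of $H$ tend to the origin as $\ve\to0$. Near the origin,
\[
\ve^dH\to\eta_2(1+x^\ell)(x^2+y^2-1)^d
\]
in $C^2$, and the Hessian of the limit at the origin is $2d\eta_2$ times the identity. So, for small $\ve$, the Hessian of $H$ is positive definite on a fixed disc that contains all the critical points. Therefore the global minimum of $H$ is its only critical point, and it is nondegenerate.

Since $H$ is proper, its gradient flow shows that every level above the minimum is a single closed curve surrounding the minimum. So \eqref{Ham} has a global center. We have $H(0,0)\to-\infty$ as $\ve\to0$, so we may assume that the intervals $J_i$ lie above the minimum. By the coarea formula, $\nu_H(J_i)=\int_{J_i}T(h)\dd h$. The mean value theorem now gives points $h_i\in J_i$ at which $T-\ve T_*/2$ is nonzero with alternating signs.

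Hence $T=\ve T_*/2$ at some point of each of the $K$ intervals $(h_{i-1},h_i)$. Between two consecutive such points $T$ has a local extremum. These $K-1$ extrema are strict because $T$ is analytic and not constant. Multiplying $H$ by $\ve T_*/(4\pi)$ turns the period $\ve T_*/2$ into $2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Theorem \ref{Th:plane} to the polynomial of Proposition \ref{P:poly}, with $d=11$ and $\ell=72N=144(M+1)$. Then $\deg_yH\le22$, and the system has degree at most $144(M+1)+21=144M+165\le n$.
\end{proof}

\begin{remark}
The order of the choices matters. It is $M$, $q$, $\Lambda$, then $\delta,\delta_1$, then $\eta,L,\kappa$, and then the small parameters of Proposition \ref{P:poly} and Theorem \ref{Th:plane}. Each is fixed before the next is chosen. The degrees depend only on $M$, so no quantitative control of the other parameters is needed.
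\end{remark}

\section{Proof of Theorem \ref{T2}}\label{S3}

The polynomial $\Phi_2$ has large degree in $x$ and bounded degree in $v$. In this section we balance the two degrees before applying Theorem \ref{Th:plane}. As in \cite[Lemma 6]{Lun}, we work near the curve $s=x^a$ and write $s$ for $x^a$. The additional point here is that no critical point may be created anywhere on the cylinder, even far from that curve.

\begin{proposition}\label{P:red}
Let $a,b$ be positive integers with $ab>72N$. There is an admissible polynomial $\Phi_3(x,s)$ with $\deg_x\Phi_3\le11a$ and $\deg_s\Phi_3=2b+11$.
\end{proposition}

\begin{proof}
Write $\Phi_2=\sum_{k=0}^9g_k(x)v^k$. Since $\deg g_k<ab$, dividing the exponents by $a$ gives polynomials $\tilde g_k(x,s)$ with
\[
g_k(x)=\tilde g_k(x,x^a),\qquad \deg_x\tilde g_k<a,\qquad \deg_s\tilde g_k<b .
\]
By Proposition \ref{P:stab}, fix $\eta_3>0$ so that $\Phi_2+\eta_3v^{11}(1+x^{2ab})$ is admissible. For $0<\ve\le1$ consider, as a function of $(\theta,v)$,
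\begin{equation}\label{Psi}
\Psi_\ve=\sum_{k=0}^9\tilde g_k(x,s)v^k+\eta_3v^{11}(1+s^{2b}),\qquad s=x^a+\ve v .
\end{equation}
It has degree $2b+11$ in $v$ and leading coefficient $\eta_3\ve^{2b}$, so it satisfies (A1). As $\ve\to0$ it tends to $\Phi_2+\eta_3v^{11}(1+x^{2ab})$ in $C^1$ on compact sets.

Since $|x|\le1$, inequality \eqref{elem} with $t=|s|$ and $k=2b$ gives
\[
2b\,s^{2b-1}(s-x^a)\ge-2b|s|^{2b-1}(1-|s|)\ge-1 .
\]
Therefore
\[
\partial_v\big(v^{11}(1+s^{2b})\big)=v^{10}\Big(11(1+s^{2b})+2b\,s^{2b-1}(s-x^a)\Big)\ge10\,v^{10}(1+s^{2b}).
\]
For $|v|\ge1$, the derivative in $v$ of the sum in \eqref{Psi} is bounded in absolute value by $C|v|^9(1+s^{2b})$, where $C$ does not depend on $\ve$. Hence
\[
\partial_v\Psi_\ve\ge|v|^9(1+s^{2b})\,(10\eta_3|v|-C)\ge1
\]
for $|v|\ge\max\{1,(C+1)/(10\eta_3)\}$. By Proposition \ref{P:stab}, $\Psi_\ve$ is admissible for some $\ve>0$. In the variables $(x,s)$ it is the polynomial
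\[
\Phi_3(x,s)=\sum_{k=0}^9\tilde g_k(x,s)\Big(\frac{s-x^a}\ve\Big)^k+\eta_3\Big(\frac{s-x^a}\ve\Big)^{11}(1+s^{2b}),
\]
which has the stated degrees.
\end{proof}

This gives a bound for any way of sharing the degree between the two variables.

\begin{theorem}\label{Th:ab}
Let $M\ge2$, and let $a,b$ be positive integers with $a$ even and $ab>144(M+1)$. There is a polynomial $H(x,y)$, even in $y$, with
\[
\deg H\le11a+4b+26,\qquad \deg_yH\le4b+26,
\]
such that \eqref{Ham} has a nondegenerate global center, at least $M(M-1)/2$ orbits of period $2\pi$, and at least $M(M-1)/2-1$ critical periods.
\end{theorem}

\begin{proof}
Apply Theorem \ref{Th:plane} to $\Phi_3$, with $\ell=11a$ and $d=2b+13$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $n\ge345$, we have $r\ge2$. Take $a=8r$, $b=18r$ and $M=r^2-2$ in Theorem \ref{Th:ab}. Then $ab=144r^2>144(M+1)$. The system has degree at most $88r+72r+25=160r+25\le n$, and $M(M-1)/2=(r^2-2)(r^2-3)/2$.
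\end{proof}

\begin{remark}
The alternation of $T-2\pi$ at finitely many orbits persists under small changes of $H$. So the same numbers of orbits of period $2\pi$ and of critical periods occur for an open set of Hamiltonians of degree at most $n+1$. In particular, they occur for systems of degree exactly $n$, whether $n$ is odd or even. The perturbed center need not be global, but these orbits remain in its period annulus.
\end{remark}

We close with two examples.

{\bf Example 1.} Take $M=2$ and $q=2$ in \eqref{VB}. Then
\[
V=\frac{\Lambda^4\xi^2}{(\xi^2-\Lambda^2)^2}+\frac{16\Lambda^8\xi^2}{(\xi^2-\Lambda^6)^2}+\frac{256\,\xi^2}{\Lambda^8},\qquad
B=\Big(1-\frac{\xi^2}{\Lambda^2}\Big)\Big(1-\frac{\xi^2}{\Lambda^6}\Big),
\]
and $c_1=8$, $c_2=128$. For $8<h<128$ and large $\Lambda$, system \eqref{model} has three closed orbits of energy $h$. By Proposition \ref{P:Leg}, the sum of their periods is
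\[
\tau(h)=T_*-8\pi\Lambda^{-12}\big(5u^3-3u+o(1)\big),\qquad u=h/128,
\]
where $T_*\to\pi$. So $\tau-T_*$ changes sign near $h=128\sqrt{3/5}$. The factor $\Lambda^{-12}$ shows how the present mechanism differs from the perturbation of cusps. There the period has tall peaks, while here it oscillates very close to a constant.

{\bf Example 2.} Take $r=1000$ in Theorem \ref{T2}. We obtain a reversible Hamiltonian system of degree at most $n=160\,025$ with a global center and at least $499\,997\,500\,002$ critical periods. This is more than $19$ times $n^2$, the B\'ezout bound for the number of its isolated complex equilibria.

\end{document}
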